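\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{thm}[Lemma]{Theorem}
\newtheorem{prop}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[Lemma]{Remark}

\title[Separating sets for $2\times 2$ matrix invariants]{A short proof of the lower bound for separating sets of $2\times 2$ matrix invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

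\begin{document}

\begin{abstract}
Let $G=\GL_2(\C)$ act by simultaneous conjugation on the space $\M_2^n$ of $n$-tuples of $2\times2$ matrices. A set of invariant polynomials is separating if it distinguishes the same pairs of points as the whole algebra $\C[\M_2^n]^G$. Elmer proved that such a set has at least $5n-5$ elements, by decomposing the separating variety and applying Grothendieck's connectedness theorem.

We give a one-page proof which needs only Krull's height theorem and the evaluation of a few traces. It exhibits two families of tuples, of dimensions $3n-1$ and $2n-4$ in the quotient, which meet at an isolated point. The proof works over every algebraically closed field. It also extends to $d\times d$ matrices, where it improves a later bound of Elmer, and to matrix semi-invariants.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Matrix invariants}
Let $\kk$ be an algebraically closed field of any characteristic, and write $\M_d$ for the $d\times d$ matrices over $\kk$. An element $g$ of $G:=\GL_d(\kk)$ sends a tuple $\bA=(A_1,\ldots,A_n)\in\M_d^n$ to
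\[g\cdot\bA:=(gA_1g^{-1},\ldots,gA_ng^{-1}).\]
The polynomial functions which are constant on orbits form the algebra $\kk[\M_d^n]^G$ of matrix invariants. Let $x^{(i)}_{pq}$ be the function $\bA\mapsto(A_i)_{pq}$, and let $X_i$ be the matrix with entries $x^{(i)}_{pq}$. The trace of any product of the $X_i$ is an invariant, as are the coefficients of the characteristic polynomial of each $X_i$.

For $d=2$ and $\kk=\C$, a minimal generating set consists of the $\frac16(n^3+11n)$ invariants
\[\Tr(X_i),\quad \det(X_i),\quad \Tr(X_iX_j)\ (i<j),\quad \Tr(X_iX_jX_k)\ (i<j<k);\]
see for instance \cite{KLP}. Our proofs make no use of this fact.

\subsection{Separating invariants}
Let a group $\Gamma$ act linearly on a vector space $V$. For $v,w\in V$ we write $v\sim w$ if $f(v)=f(w)$ for every $f\in\kk[V]^\Gamma$. The following notion is due to Derksen and Kemper \cite[Definition~2.3.8]{DK}.

\begin{Def}
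A subset $S\subseteq\kk[V]^\Gamma$ is a \emph{separating set} if $v\sim w$ whenever $f(v)=f(w)$ for all $f\in S$.
\end{Def}

A separating set can be much smaller than any generating set, and it is natural to ask how small. Lower bounds are usually derived from the \emph{separating variety} $\{(v,w):v\sim w\}$, which is cut out by the $|S|$ equations $f(v)=f(w)$, $f\in S$. The number of equations required is then estimated by connectedness theorems or by local cohomology. This is the approach of Dufresne \cite{Dufresne}, Dufresne and Jeffries \cite{DJ,DJtoric} and Reimers \cite{Reimers}.

\subsection{Statement of results}
Kaygorodov, Lopatin and Popov \cite{KLP} showed that the generating set in Section 1.1 ceases to be separating if any element is removed. Elmer \cite[Theorem~1.4]{Elmer} then bounded the size of an arbitrary separating set. The purpose of this article is to give a short proof of his theorem, which is the case $\kk=\C$ of the following.

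\begin{thm}\label{main}
For $n\geq2$, every separating set for $\kk[\M_2^n]^G$ has at least $5n-5$ elements.
\end{thm}

The proof in \cite{Elmer} first finds the irreducible components of the separating variety for trace-zero matrices. This uses the Hilbert--Mumford criterion and earlier descriptions of the separating varieties of the additive and multiplicative groups. It then computes the dimension of the intersection of the components, and applies Grothendieck's connectedness theorem. None of these steps appears below, and the only result we quote is Krull's height theorem, together with basic facts on the dimension of varieties.

The closest precedent for our method is due to G\"orlach \cite[Proposition~3.3]{Goerlach}. He bounds the dimension of a projective space into which a variety can be injected, using the fact that subvarieties of complementary dimension in projective space must meet. For products of projective spaces this improved a cohomological bound from \cite{DJtoric}. We use a local, affine form of his idea, which requires no homogeneity. Our contribution is a pair of families of matrices to which it applies directly.

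The construction has an analogue for matrices of any size. Put
\[L(n,d):=\tfrac12(n-1)(3d^2-d)-d+2,\]
so that $L(n,2)=5n-5$.

\begin{thm}\label{general}
For $n,d\geq2$, every separating set for $\kk[\M_d^n]^G$ has at least $L(n,d)$ elements.
\end{thm}

For $\kk=\C$ and $(n-1)d\geq4$, Elmer \cite{ElmerGeneral} obtained the lower bound $(n-1)d^2+d$. The number $L(n,d)$ exceeds this by $\frac12(d-1)((n-1)d-4)$. Here are some small cases.

\begin{center}
\begin{tabular}{cc|ccc}
$d$ & $n$ & $\dim(\C[\M_d^n]^G)$ & Bound in \cite{ElmerGeneral} & $L(n,d)$\\ \hline
3 & 3 & 19 & 21 & 23\\
3 & 4 & 28 & 30 & 35\\
4 & 2 & 17 & 20 & 20\\
4 & 3 & 33 & 36 & 42\\
5 & 2 & 26 & 30 & 32
\end{tabular}
\end{center}

\subsection{Structure of paper}
Section 2 records the form of Krull's theorem that we need, and Section 3 proves Theorem \ref{main}. The remaining sections are extensions, on which that proof does not depend. Section 4 proves Theorem \ref{general}, and Section 5 treats the left-right action of $\SL_d\times\SL_d$.

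\section{Krull's theorem and isolated intersections}

Krull's height theorem \cite[Theorem~10.2]{Eisenbud} states that, in a Noetherian ring, a prime which is minimal over an ideal generated by $r$ elements has height at most $r$. We use it through the following standard consequence.

\begin{prop}\label{krull}
Let $Y$ and $Z$ be irreducible affine varieties, and let $\phi:Y\to\kk^r$ and $\psi:Z\to\kk^r$ be morphisms. If the set
\[\{(y,z)\in Y\times Z:\phi(y)=\psi(z)\}\]
has an isolated point in the Zariski topology, then $r\geq\dim(Y)+\dim(Z)$.
\end{prop}

\begin{proof}
The maximal ideal of the isolated point in $\kk[Y\times Z]$ is minimal over the ideal generated by the $r$ coordinates of $\phi(y)-\psi(z)$. Since $Y\times Z$ is irreducible, this maximal ideal has height $\dim(Y)+\dim(Z)$.
\end{proof}

\section{Invariants of $2\times2$ matrices}

In this section $d=2$ and $n\geq2$. We set
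\[E:=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad N:=\begin{pmatrix}0&0\\1&0\end{pmatrix}.\]
The first family, $\cA$, consists of the tuples $\bA$ of the form
\[A_1=\begin{pmatrix}a_1&0\\0&c_1\end{pmatrix},\qquad
A_i=\begin{pmatrix}a_i&b_i\\0&c_i\end{pmatrix}\quad(1<i<n),\qquad
A_n=\begin{pmatrix}a_n&b_n\\1&c_n\end{pmatrix}.\]
It is an affine space of dimension $3n-1$. The second family, $\cB$, consists of the tuples $\bB=\bB(u,v)$ of the form
\[B_1=E,\qquad B_i=\begin{pmatrix}0&u_i\\v_i&0\end{pmatrix}\quad(2\leq i\leq n),\qquad\text{where } v_n=0.\]
Put $\pi(\bB):=(u_iv_j)_{2\leq i,j\leq n}$. The image $\cD:=\pi(\cB)$ is the set of $(n-1)\times(n-1)$ matrices of rank at most one whose last column is zero.

\begin{Lemma}\label{descend}
$\cD$ is an irreducible affine variety of dimension $2n-4$. For each $f\in\kk[\M_2^n]^G$ there is $\bar f\in\kk[\cD]$ with $f(\bB)=\bar f(\pi(\bB))$ for all $\bB\in\cB$.
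\end{Lemma}

\begin{proof}
The conditions describing $\cD$ are closed, and $\cD$ is irreducible because it is the image of $\cB\cong\kk^{2n-3}$. If $n=2$, it is a point. If $n\geq3$, the fibre of $\pi$ over a nonzero matrix is a curve $\{\bB(tu,t^{-1}v):t\in\kk^*\}$. In both cases $\dim(\cD)=2n-4$.

Conjugation by $\diag(t,1)$ takes $\bB(u,v)$ to $\bB(tu,t^{-1}v)$. Hence every monomial of the polynomial $f(\bB(u,v))$ has the same degree in $u$ as in $v$, and so is a product of factors $u_iv_j$.
\end{proof}

Consider the points $\bA^0:=(E,0,\ldots,0,N)\in\cA$ and $\bB^0:=(E,0,\ldots,0)\in\cB$.

\begin{Lemma}\label{meet}
We have $\bA^0\sim\bB^0$. Conversely, if $\bA\in\cA$ and $\bB\in\cB$ satisfy $\bA\sim\bB$ and $a_1\neq0$, then $\bA=\bA^0$ and $\pi(\bB)=\pi(\bB^0)=0$.
\end{Lemma}

\begin{proof}
For $t\neq0$, conjugation by $\diag(1,t)$ takes $\bA^0$ to $(E,0,\ldots,0,tN)$. An invariant is therefore constant on this whole line, which passes through $\bB^0$ at $t=0$.

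For the converse, $A_1$ has the same characteristic polynomial as $E$. As $a_1\neq0$, this forces $A_1=E$. Now let $2\leq i,j\leq n$, and equate the values of three invariants at $\bA$ and $\bB$ (here $\delta$ is the Kronecker delta):
\begin{align*}
\Tr(X_1X_i)&:\quad a_i=0,\\
\Tr(X_i)&:\quad a_i+c_i=0,\\
\Tr(X_1X_iX_j)&:\quad a_ia_j+b_i\delta_{jn}=u_iv_j.
\end{align*}
The first two lines give $a_i=c_i=0$. Since $v_n=0$, the third line with $j=n$ gives $b_i=0$. Thus $\bA=\bA^0$, and the third line now reads $u_iv_j=0$ for all $i,j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $S$ be a separating set. We may assume that it is finite, say $S=\{f_1,\ldots,f_r\}$. Define
\[\phi:=(f_1,\ldots,f_r):\cA\to\kk^r,\qquad \psi:=(\bar f_1,\ldots,\bar f_r):\cD\to\kk^r.\]
Every $z\in\cD$ has the form $\pi(\bB)$. Because $S$ is separating, $\phi(\bA)=\psi(\pi(\bB))$ holds if and only if $\bA\sim\bB$. By Lemma \ref{meet}, the equation $\phi(\bA)=\psi(z)$ therefore has exactly one solution in the open subset $a_1\neq0$ of $\cA\times\cD$, namely $(\bA^0,0)$. Proposition \ref{krull} gives
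\[r\geq\dim(\cA)+\dim(\cD)=(3n-1)+(2n-4)=5n-5.\qedhere\]
\end{proof}

\begin{rem}
Passing from $\cB$ to $\cD$ is what makes Krull's theorem sufficient. Let $n\geq3$. In $\cA\times\cB$, the pairs with $\bA\sim\bB$ and $a_1\neq0$ form two components, $\{\bA=\bA^0,\ u=0\}$ and $\{\bA=\bA^0,\ v=0\}$, of codimensions $4n-2$ and $4n-3$. Applied there, Krull's theorem gives only $|S|\geq4n-2$, as it does for the separating variety itself \cite{ElmerGeneral}. The map $\pi$ contracts both components to a point, while lowering the ambient dimension by just one.
\end{rem}

\begin{rem}
The two families come from the following picture, which the proof does not use. By the local description of quiver quotients due to Le Bruyn and Procesi \cite{LBP}, near $\bB^0$ the complex quotient variety looks like the product of $\C^{2n}$ and the cone over $\PP^{n-2}\times\PP^{n-2}$. Choose a point $P$ and a hyperplane $\Pi\not\ni P$ in the second factor. Then $\PP^{n-2}\times\{P\}$ and $\PP^{n-2}\times\Pi$ are disjoint, which is the kind of obstruction used in \cite{Goerlach}. The family $\cA$ corresponds to the product of $\C^{2n}$ with the cone over the first of these, and $\cD$ is the cone over the second.
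\end{rem}

\begin{rem}
In characteristic other than two, Theorem \ref{main} also gives the bound $4n-5$ of \cite[Proposition~3.2]{Elmer} for trace-zero matrices. Indeed, a separating set for these, evaluated at the matrices $X_i-\frac12\Tr(X_i)I$, becomes separating for $\M_2^n$ once the $n$ traces $\Tr(X_i)$ are added.
\end{rem}

\section{Invariants of $d\times d$ matrices}

We now prove Theorem \ref{general}. By Theorem \ref{main} we may assume $(n,d)\neq(2,2)$. Fix $\Lambda=\diag(\lambda_1,\ldots,\lambda_d)$ with distinct diagonal entries. Let $N$ have ones in the positions $(p+1,p)$ and zeros elsewhere. The two families are now as follows.
\begin{itemize}
\item $\cA$ consists of the tuples with $A_1$ diagonal and $A_2,\ldots,A_{n-1},A_n-N$ upper triangular. It is an affine space of dimension $d+\frac12(n-1)d(d+1)$.
\item $\cB$ consists of the tuples in which $B_1=\Lambda$, the matrices $B_2,\ldots,B_n$ have zero diagonal, and $B_n$ is also zero in the positions $(p+1,p)$. It is an affine space of dimension $m:=(n-1)d(d-1)-(d-1)$.
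\end{itemize}
By a \emph{cycle} we mean a monomial
\begin{equation}\label{cycle}
x^{(i_1)}_{p_1p_2}x^{(i_2)}_{p_2p_3}\cdots x^{(i_l)}_{p_lp_1}
\end{equation}
with $l\geq1$, with $p_1,\ldots,p_l$ distinct, and with $i_1,\ldots,i_l\geq2$.

The group $T\subseteq G$ of diagonal matrices preserves $\cB$. Regard each of the $m$ free coordinates $x^{(i)}_{pq}$ on $\cB$ as an arrow $p\to q$ in a directed graph on $\{1,\ldots,d\}$. The algebra $R:=\kk[\cB]^T$ is spanned by the monomials in which as many arrows enter each vertex as leave it. These are the products of cycles, so $R$ is generated by finitely many cycles.

Let $\cD$ be the irreducible affine variety with coordinate ring $R$, and let $\pi:\cB\to\cD$ be the natural map. Every $f\in\kk[\M_d^n]^G$ restricts on $\cB$ to an element $\bar f\in R=\kk[\cD]$.

\begin{Lemma}\label{descendd}
The map $\pi$ is surjective, and $\dim(\cD)\geq m-(d-1)$.
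\end{Lemma}

\begin{proof}
The decomposition into $T$-weight spaces shows that $R$ is a direct summand of $\kk[\cB]$ as an $R$-module. So every maximal ideal of $R$ generates a proper ideal of $\kk[\cB]$, and $\pi$ is surjective.

As $(n,d)\neq(2,2)$, the free entries of $B_2$ provide arrows $1\to2\to\cdots\to d\to1$. Hence every arrow lies on a cycle, and some monomial $w\in R$ involves all $m$ coordinates. Any $T$-invariant Laurent monomial, multiplied by a high power of $w$, lies in $R$. It therefore belongs to the fraction field of $R$. The exponent vectors of these Laurent monomials form a lattice of rank at least $m-(d-1)$, because the characters $t_p/t_q$ of $T$ generate a group of rank $d-1$. A basis of this lattice gives algebraically independent elements of the fraction field.
\end{proof}

Put $\bA^0:=(\Lambda,0,\ldots,0,N)$ and $\bB^0:=(\Lambda,0,\ldots,0)$. Let $U$ be the open neighbourhood of $\bA^0$ in $\cA$ on which $(A_1)_{pp}\neq\lambda_q$ for all $p\neq q$.

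\begin{Lemma}\label{meetd}
We have $\bA^0\sim\bB^0$. Conversely, if $\bA\in U$ and $\bB\in\cB$ satisfy $\bA\sim\bB$, then $\bA=\bA^0$ and $\pi(\bB)=\pi(\bB^0)$.
\end{Lemma}

\begin{proof}
Conjugation by $\diag(1,t,\ldots,t^{d-1})$ fixes $\Lambda$ and multiplies $N$ by $t$. This gives $\bA^0\sim\bB^0$ as in Lemma \ref{meet}.

For the converse, $A_1$ has the characteristic polynomial of $\Lambda$, so $A_1=\Lambda$ by the definition of $U$. Choose polynomials $e_p$ in one variable with $e_p(\lambda_q)=\delta_{pq}$. On tuples whose first matrix is $\Lambda$, the cycle \eqref{cycle} agrees with the invariant
\[\Tr\bigl(e_{p_1}(X_1)X_{i_1}\,e_{p_2}(X_1)X_{i_2}\cdots e_{p_l}(X_1)X_{i_l}\bigr).\]
So every cycle takes the same value at $\bA$ as at $\bB$.

Each cycle has a factor $x^{(i)}_{pq}$ with $p\geq q$. This factor vanishes on $\cB$ if $p=q$ or $(i,p)=(n,q+1)$, and it vanishes on $\cA$ otherwise. Consequently all cycles vanish at both $\bA$ and $\bB$. As $R$ is generated by cycles, $\pi(\bB)=\pi(\bB^0)$. Finally, for $i\geq2$ and $p\leq q$, the entry $(A_i)_{pq}$ is the value at $\bA$ of the cycle
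\[x^{(i)}_{pq}\prod_{s=p}^{q-1}x^{(n)}_{s+1,s}.\]
All these entries are therefore zero, and $\bA=\bA^0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Given a separating set $\{f_1,\ldots,f_r\}$, define $\phi:\cA\to\kk^r$ and $\psi:\cD\to\kk^r$ as in the proof of Theorem \ref{main}. By Lemma \ref{meetd} and the surjectivity of $\pi$, the point $(\bA^0,\pi(\bB^0))$ is the unique solution of $\phi(\bA)=\psi(z)$ in $U\times\cD$. Proposition \ref{krull} and Lemma \ref{descendd} give
\[r\geq d+\tfrac12(n-1)d(d+1)+(n-1)d(d-1)-2(d-1)=L(n,d).\qedhere\]
\end{proof}

\section{Matrix semi-invariants}

Let $H:=\SL_d(\kk)\times\SL_d(\kk)$ act on tuples of matrices by $A_i\mapsto h_1A_ih_2^{-1}$. Following Domokos \cite{Domokos}, we compare this action with conjugation by setting the last matrix equal to the identity $I$. Allowing that matrix to be any scalar in the first family gains one more dimension.

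\begin{thm}\label{semi}
For $n,d\geq2$, every separating set for $\kk[\M_d^{n+1}]^H$ has at least $L(n,d)+1$ elements.
\end{thm}

In particular, for $n\geq3$ a separating set for $\kk[\M_2^n]^H$ has at least $5n-9$ elements. Over $\C$ this is the main theorem of \cite{ElmerSemi}, which sharpened the bound $5n-10$ of \cite{Elmer}.

\begin{proof}
We use the families of Section 3 if $d=2$, and those of Section 4 otherwise. Let $\{F_1,\ldots,F_r\}$ be a separating set. The functions $f_k(\bA):=F_k(\bA,I)$ are invariant under conjugation by $\SL_d(\kk)$, and hence by $G=\kk^*\cdot\SL_d(\kk)$. On $(\cA\times\kk)\times\cD$ consider the equations
\[F_k(\bA,tI)=\bar f_k(z),\qquad k=1,\ldots,r.\]
Since $\bA^0\sim\bB^0$, the point $(\bA^0,1,\pi(\bB^0))$ is a solution. By Proposition \ref{krull} it is enough to show that it is isolated.

If $(\bA,t,\pi(\bB))$ is any solution, then all $H$-invariants agree at $(\bA,tI)$ and $(\bB,I)$. The invariant $\det(X_{n+1})$ gives $t^d=1$. On the open set where $t$ avoids the other $d$th roots of unity, we thus have $t=1$. For any $f\in\kk[\M_d^n]^G$, the function
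\[f\bigl(X_1\adj(X_{n+1}),\ldots,X_n\adj(X_{n+1})\bigr)\]
is $H$-invariant, where $\adj$ denotes the adjugate. Evaluating it at $(\bA,I)$ and $(\bB,I)$ gives $f(\bA)=f(\bB)$. So $\bA\sim\bB$ for the conjugation action. For $\bA$ in an open neighbourhood of $\bA^0$, Lemma \ref{meet} or Lemma \ref{meetd} now gives $\bA=\bA^0$ and $\pi(\bB)=\pi(\bB^0)$.
\end{proof}

\end{document}
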